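# Al'tshuler-Aronov correction to the conductance of a metallic network of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the interaction (Al'tshuler-Aronov) correction to the conductance matrix of any network of diffusive wires, at any temperature, in the singlet and triplet channels. The result is a Matsubara series whose terms involve only finite matrices. Its exchange part contains a nonlocal term, controlled by the classical loop currents, which is absent from the spectral determinant formula of Texier and Montambaux. We prove that the effective interaction parameter of this part is at least 2 in every network, and that it has no upper bound. At zero temperature the exchange correction is therefore never smaller than the fully coherent weak localization. For the square network the crossover function is obtained with elliptic integrals. Its logarithmic slope is half of the one previously predicted. More generally, every doubly periodic network recovers the 2d interaction parameter.

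## I. Introduction

The conductance of a weakly disordered metal has two quantum corrections of comparable size. Weak localization (WL) is cut off by the phase coherence length $L_\varphi$. The Al'tshuler-Aronov (AA) correction [1,2] comes from the electron-electron interaction and is cut off by the thermal length $L_T=\sqrt{D/T}$ ($\hbar=k_B=1$, $h=2\pi$). In a homogeneous metal of dimension $d$, its exchange part is proportional to the parameter $\lambda_\sigma=4/d$.

WL in networks of wires is well understood. It was computed for regular lattices by Douçot and Rammal [3], related to the spectral determinant of the Laplace operator in Ref. [4], and extended to multiterminal networks in Ref. [5].

The AA correction in networks was addressed by Texier and Montambaux [6]. Starting from the momentum space formula of a homogeneous metal, they expressed it through the spectral determinant and evaluated it for the square lattice. They argued that $d=1$ must be kept in $\lambda_\sigma$ even in the logarithmic regime, and they left open the case of arbitrary topology.

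Inhomogeneous conductors have also been studied by other methods. Schwab and Raimondi [7] derived the interaction correction to the current in real space and applied it to a single wire. Golubev and Zaikin [8] solved the chain of quantum dots, which includes the wire as a limit. Kupferschmidt and Brouwer [9] treated arbitrary two-terminal networks of quantum dots. Their formula involves matrices labelled by the dots, so that a diffusive wire would require infinitely many of them. Finally, granular metals are known to behave as homogeneous ones at low temperature [10], which is hard to reconcile with a 1d parameter in a 2d network.

In this paper we solve the problem for networks of wires. Our input is the current formula of Ref. [7], valid at leading order in the inverse dimensionless conductance. Section II introduces the tools. Section III derives the general formula and its consequences. Section IV treats large regular networks, and section V discusses the experiment reported in Ref. [6].

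## II. Classical currents and weak localization

We consider a finite connected network of oriented wires $b$, with lengths $l_b$, common cross-section $s$ and Drude conductivity $\sigma_0=2e^2\rho_0D$. Here $\rho_0$ is the density of states per spin. Some vertices are ideal reservoirs held at fixed voltages $V_r$.

The Laplace operator $\Delta$ acts on continuous functions that vanish at the reservoirs and whose outgoing derivatives sum to zero at each internal vertex. We write $-\Delta\psi_n=E_n\psi_n$, with real normalized $\psi_n$ and $E_n>0$, and we set $P_\gamma=(\gamma-\Delta)^{-1}$ and $\kappa=\sqrt\gamma$.

The classical potential $\phi(x)$ equals $V_r$ at the reservoirs. Its slope $j=\partial_x\phi$ takes a constant value $j_b$ on each wire and obeys Kirchhoff's law. We encode the symmetric conductance matrix in the quadratic form $G=\sum G_{rr'}V_rV_{r'}$, whose classical value is $\sigma_0s\int j^2$. At zero magnetic field the WL correction is [5]

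$$
\Delta G_{\rm WL}=-\frac{2e^2}{\pi}W(1/L_\varphi^2),\qquad 
W(\gamma)=\int dx\,j(x)^2P_\gamma(x,x)=\int_0^\infty d\tau\,e^{-\gamma\tau}\mathcal P(\tau). \tag{1}
$$

If all wires are equivalent, $W$ is proportional to $\partial_\gamma\ln S$, where $S(\gamma)=\det(\gamma-\Delta)$. With the current weights of (1), the formula of Ref. [6] reads

$$
\Delta G_{\rm loc}=-\lambda_\sigma\frac{e^2}{\pi}\sum_{n\ge1}\frac{\gamma_n^2}{n}W''(\gamma_n)
=-\lambda_\sigma\frac{e^2}{\pi}\int_0^\infty d\tau\,f_T(\tau)\,\mathcal P(\tau), \tag{2}
$$

where $\gamma_n=2\pi n/L_T^2$ and $f_T(\tau)=[(\pi\tau/L_T^2)/\sinh(\pi\tau/L_T^2)]^2$. Ref. [6] takes $\lambda_\sigma=4$ for the exchange term. We call (2) the local formula.

*Vertex matrix.*– On a wire $[0,l]$ we use the even and odd solutions of $\partial_x^2u=\gamma u$,

$$
u^+=\frac{\cosh\kappa(x-l/2)}{\cosh(\kappa l/2)},\qquad u^-=\frac{\sinh\kappa(x-l/2)}{\sinh(\kappa l/2)}.
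$$

They obey $\partial_xu^\pm=p^\pm u^\mp$, with $p^+=\kappa\tanh(\kappa l/2)$ and $p^-=\kappa\coth(\kappa l/2)$.

Let $v$ be a vector on the internal vertices, extended by zero at the reservoirs. For a wire $b$ going from $\alpha$ to $\beta$ we put $(Q_\pm v)_b=(v_\beta\pm v_\alpha)/2$. Quantities attached to wires are treated as diagonal matrices. The vertex matrix of Ref. [4] is then $\mathcal M=2\sum_\pm Q_\pm^Tp^\pm Q_\pm$. For $x\in b$ and $x'\in b'$,

$$
P_\gamma(x,x')=\delta_{bb'}P^D_\gamma(x,x')+\sum_{\mu,\nu=\pm}u^\mu_b(x)\,(Q_\mu\mathcal M^{-1}Q_\nu^T)_{bb'}\,u^\nu_{b'}(x'). \tag{3}
$$

Here $P^D_\gamma$ is the Dirichlet Green function of the wire, whose trace is $w=(\kappa l\coth\kappa l-1)/2\gamma$.

We have $\int u^+=2p^+/\gamma$, $\int(u^\pm)^2=2\partial_\gamma p^\pm$ and $P^D_\gamma1=(1-u^+)/\gamma$. Therefore

$$
W=\sum_bj_b^2\Big[w_b+2\sum_\pm\partial_\gamma p_b^\pm\,(Q_\pm\mathcal M^{-1}Q_\pm^T)_{bb}\Big], \tag{4}
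$$

$$
I_{bb'}\equiv\int_b\!dx\int_{b'}\!dx'\,P_\gamma(x,x')=\frac{\delta_{bb'}}{\gamma}\Big(l_b-\frac{2p_b^+}{\gamma}\Big)+\frac{4p_b^+p_{b'}^+}{\gamma^2}(Q_+\mathcal M^{-1}Q_+^T)_{bb'}. \tag{5}
$$

*Loop currents.*– The functions $\partial_x\psi_m/\sqrt{E_m}$ form an orthonormal basis of the gradients of potentials that vanish at the reservoirs. An integration by parts shows that the orthogonal complement consists of the currents that are constant on each wire and conserved at internal vertices. These flow around loops or between reservoirs. Calling $H$ the projector on them, we have

$$
\sum_m\frac{\partial_x\psi_m(x)\,\partial_{x'}\psi_m(x')}{E_m}=\delta(x-x')-H_{bb'}. \tag{6}
$$

To find $H$, we remove the gradients of piecewise linear potentials from the piecewise constant functions. This gives

$$
H=l^{-1}-4\,l^{-1}Q_-\mathcal M_0^{-1}Q_-^T\,l^{-1},\qquad \mathcal M_0=\mathcal M|_{\gamma=0}=4Q_-^Tl^{-1}Q_-. \tag{7}
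$$

Up to a constant, $H$ is the classical nonlocal conductivity [11]. In particular $l_bH_{bb}=1-R_b/l_b$. Here $R_b$ is the resistance of the network between the two ends of $b$, with the reservoirs grounded, expressed as a length of wire.

## III. Al'tshuler-Aronov correction

In a stationary state, eqs. (62,63) of Ref. [7] give the correction to the current as the gradient of a density correction, plus the term

$$
\delta J(x)=-2e\rho_0D\int d\epsilon\int\frac{d\omega}{2\pi}\int dx_1dx_2\,
F_\epsilon(x)F_{\epsilon-\omega}(x_1)\,
{\rm Im}\big[\mathcal D_\omega(x,x_1)U_\omega(x_1,x_2)\,\partial_x\mathcal D_\omega(x_2,x)\big]. \tag{8}
$$

We have written it for quasi-1d wires. The charge of the electron is $e$, and $(1-F_\epsilon)/2$ is its distribution function. The diffuson is $\mathcal D_\omega=P_\gamma/D$ with $\gamma=-i\omega/D$, and $U_\omega$ is the screened interaction.

As in Ref. [6], the screening length is assumed smaller than the width of the wires, so that the bare interaction is local. We denote it by $F_0/2\rho_0$. The polarization operator is $2\rho_0(-\Delta)P_\gamma$, and the RPA gives

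$$
U_\omega P_\gamma=\frac{1-z}{2\rho_0}P_{z\gamma},\qquad z=\frac1{1+F_0}. \tag{9}
$$

The Coulomb (exchange, or singlet) channel corresponds to $z=0$. The three triplet channels have the same structure, with $F_0$ equal to the Fermi liquid parameter $F_0^\sigma$ [2,7,12]. We neglect Zeeman and spin-orbit couplings. The full correction is thus $\Delta G_{\rm ee}=\Delta G^{(0)}+3\Delta G^{(z)}$.

*Linear response.*– To first order in the voltages, $F_\epsilon(x)=\tanh[(\epsilon-e\phi(x))/2T]$. Hence

$$
\int d\epsilon\,[F_\epsilon(x)F_{\epsilon-\omega}(x_1)-1]
=-2\omega\coth\frac{\omega}{2T}+2e\,[\phi(x)-\phi(x_1)]\,\partial_\omega\Big(\omega\coth\frac\omega{2T}\Big).
$$

The imaginary part in (8) is odd in $\omega$, so only the last term contributes.

Let $\chi$ be the classical potential for a second set of voltages $V'_r$. The total current is conserved, so the corrections $\Delta I_r$ to the injected currents satisfy $\sum_rV'_r\Delta I_r=-\int\partial_x\chi\,\delta J$. The gradient term drops out, because $\chi$ is harmonic and the density correction vanishes at the reservoirs.

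We now introduce the operator

$$
B=j\,\partial_x,\qquad B_{nm}=\int dx\,\psi_n\,j\,\partial_x\psi_m=-B_{mn}.
$$

The antisymmetry follows from Kirchhoff's law. The same law implies that multiplication by $\phi$ preserves the vertex conditions. Therefore $[\Delta,\phi]=2B$, and

$$
[\phi(x)-\phi(x')]\,P_\gamma(x,x')=-2\,(P_\gamma BP_\gamma)(x,x'). \tag{10}
$$

Let $B^\chi$ denote the operator $B$ built from $\chi$. Expanding on the modes, we get

$$
\int dx\,dx_1\,\partial_x\chi(x)\,[\phi(x)-\phi(x_1)]P_\gamma(x,x_1)\,\partial_xP_{z\gamma}(x_1,x)
=-2\sum_{n,m}\frac{B_{nm}B^\chi_{nm}}{(\gamma+E_n)(\gamma+E_m)(z\gamma+E_m)}.
$$

This is symmetric in $\phi$ and $\chi$, so it is enough to take $\chi=\phi$. Collecting the factors,

$$
\Delta G^{(z)}=-\frac{2e^2}{\pi D}\int d\omega\,\partial_\omega\Big(\omega\coth\frac{\omega}{2T}\Big)\,{\rm Im}\,\frac{Y_z(\gamma)}{\gamma}\bigg|_{\gamma=-i\omega/D}, \tag{11}
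$$

$$
\frac{Y_z(\gamma)}{\gamma}=(1-z)\sum_{n,m}\frac{B_{nm}^2}{(\gamma+E_n)(\gamma+E_m)(z\gamma+E_m)}. \tag{12}
$$

In a homogeneous metal $B$ is diagonal in momentum, and (11,12) reduce to the standard expression, eq. (11) of Ref. [6]. In a network $B$ couples different modes.

*Two sum rules.*– Partial fractions give

$$
Y_z(\gamma)=A(\gamma,z\gamma)-A(\gamma,\gamma),\qquad 
A(\gamma,\tilde\gamma)=\sum_{n,m}\frac{B_{nm}^2}{(\gamma+E_n)(\tilde\gamma+E_m)}. \tag{13}
$$

Consider first $A(\gamma,\gamma)=-{\rm Tr}(BP_\gamma BP_\gamma)$. We have

$$
\sum_nB_{nm}^2=\|B\psi_m\|^2\le j_{\max}^2E_m, \tag{14}
$$

and $E_m$ grows as $m^2$. Hence $BP_\gamma$ is a Hilbert-Schmidt operator and the trace converges absolutely. By (10), the kernel of $BP_\gamma BP_\gamma$ is

$$
-\tfrac12j(x)\big\{j(x)P_\gamma(x,x')+[\phi(x)-\phi(x')]\partial_xP_\gamma(x,x')\big\}.
$$

Inside each wire it is continuous at $x=x'$, where the second term vanishes. Thus

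$$
A(\gamma,\gamma)=\tfrac12W(\gamma). \tag{15}
$$

Next, eq. (6) gives $\sum_mB_{nm}^2/E_m=\int j^2\psi_n^2-\langle j\psi_n|H|j\psi_n\rangle$. Dividing by $\gamma+E_n$ and summing over $n$,

$$
A(\gamma,0)=W(\gamma)-N(\gamma),\qquad 
N(\gamma)=\sum_n\frac{\langle j\psi_n|H|j\psi_n\rangle}{\gamma+E_n}=\sum_{b,b'}j_bH_{bb'}j_{b'}\,I_{bb'}. \tag{16}
$$

The function $Y_z/\gamma$ is analytic for ${\rm Re}\,\gamma\ge0$. In this half-plane it is bounded by a constant times $A(|\gamma|,0)/|\gamma|\le W(|\gamma|)/|\gamma|=O(|\gamma|^{-3/2})$. We can therefore close the contour in (11) in the upper half-plane. The thermal factor has double poles at $\omega_n=2i\pi nT$, with singular part $-2T\omega_n/(\omega-\omega_n)^2$. Summing the residues, we arrive at

$$
\boxed{\;\Delta G^{(z)}=-\frac{4e^2}{\pi}\sum_{n\ge1}\frac1n\Big[Y_z-\gamma\,\partial_\gamma Y_z\Big]_{\gamma=\gamma_n},\qquad 
Y_0=\tfrac12W-\sum_{b,b'}j_bH_{bb'}j_{b'}I_{bb'}\;} \tag{17}
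$$

This is our main result. Together with (4,5,7), it gives the exchange correction of any network from the two finite matrices $\mathcal M(\gamma)^{-1}$ and $\mathcal M_0^{-1}$.

The local formula with $\lambda_\sigma=4$ amounts to replacing $Y_0$ by $-\gamma W'$. This is correct for an infinite wire, where $N$ is negligible and $W\propto\gamma^{-1/2}$. It fails in general.

*Triplet channel.*– The function $A(\gamma,\tilde\gamma)$ also has a finite form. A tilde will denote evaluation at $\tilde\gamma$. On each wire, Green's identity and the relation $P^D_{\tilde\gamma}u^\pm=(\tilde u^\pm-u^\pm)/(\gamma-\tilde\gamma)$ give

$$
s^\pm\equiv\int u^\pm\tilde u^\pm=2\,\frac{p^\pm-\tilde p^\pm}{\gamma-\tilde\gamma},\qquad 
r^\pm\equiv\langle u^\pm|P^D_{\tilde\gamma}|u^\pm\rangle=\frac{s^\pm-2\partial_\gamma p^\pm}{\gamma-\tilde\gamma}.
$$

We write $\tilde r^\pm$ for $r^\pm$ with $\gamma$ and $\tilde\gamma$ exchanged. We insert the decomposition (3) for both resolvents in $A={\rm Tr}(B^TP_{\tilde\gamma}BP_\gamma)$ and use $\partial_xu^\pm=p^\pm u^\mp$. The four resulting terms are

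$$
A(\gamma,\tilde\gamma)=\sum_bj_b^2A^D_b+{\rm Tr}\,\mathcal M^{-1}X+{\rm Tr}\,\tilde{\mathcal M}^{-1}\tilde X+{\rm Tr}\,\mathcal M^{-1}C^T\tilde{\mathcal M}^{-1}C, \tag{18}
$$

$$
X=\sum_\pm Q_\pm^T\,j^2(p^\pm)^2r^\mp\,Q_\pm,\qquad 
C=\sum_\pm Q_\pm^T\,j\,p^\mp s^\pm\,Q_\mp .
$$

The matrix $\tilde X$ is $X$ with $\gamma$ and $\tilde\gamma$ exchanged.

For the Dirichlet-Dirichlet term $A^D$, we use $\partial_xP^D_{\tilde\gamma}\partial_x^T=1-\tilde\gamma P^N_{\tilde\gamma}$, where $P^N_{\tilde\gamma}=P^D_{\tilde\gamma}+\sum_\pm|\tilde u^\pm\rangle\langle\tilde u^\pm|/2\tilde p^\pm$ is the Neumann Green function. Since $\tilde p^+\tilde p^-=\tilde\gamma$, this yields

$$
A^D=\frac{\gamma w-\tilde\gamma\tilde w}{\gamma-\tilde\gamma}-\frac12\sum_\pm\tilde p^\mp\tilde r^\pm. \tag{19}
$$

Eqs. (13,15,17–19) give the triplet correction to all orders in $F_0^\sigma$.

Two checks are available. For a long wire, $A=j^2l/[2(\kappa+\tilde\kappa)]$, and we recover (2) with

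$$
\lambda_\sigma^{\rm 1d}=4+12\,\frac{1-\sqrt z}{1+\sqrt z}. \tag{20}
$$

This is the nonperturbative 1d parameter of Ref. [1], whose constant $F$ is defined by $z=1+F/2$.

Second, to first order in $1-z$, eqs. (12,15) give $Y_z=-(1-z)\gamma W'/4$ in any network. The Hartree term $-\frac32F$ of Ref. [6] is thus exactly local. It is the exchange term that must be corrected.

*Sign and bounds.*– Each term of (12) is the Laplace transform of a convolution of exponentials. Hence $Y_z/\gamma=\int_0^\infty d\tau\,e^{-\gamma\tau}k_z(\tau)$, where $k_z$ has the sign of $1-z$. Summing the series (17) gives

$$
\Delta G^{(z)}=-\frac{4e^2}{\pi}\int_0^\infty\frac{d\tau}{\tau}\,f_T(\tau)\,k_z(\tau). \tag{21}
$$

In every network, the exchange correction is therefore a negative form whose magnitude decreases with temperature.

To compare it with (2), let $\langle\cdot\rangle_{nm}$ be the average over a time $\tau$ that is the sum of two independent exponential variables of rates $E_n$ and $E_m$. The Laplace transform of its distribution is $E_nE_m/[(\gamma+E_n)(\gamma+E_m)]$. Eq. (15), and eq. (12) symmetrized in $n$ and $m$, give

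$$
\frac12\int d\tau\,f_T\mathcal P=\sum_{n,m}\frac{B_{nm}^2}{E_nE_m}\langle f_T\rangle_{nm},\qquad
\int\frac{d\tau}{\tau}f_Tk_0=\sum_{n,m}\frac{B_{nm}^2}{E_nE_m}\,\frac{E_n+E_m}{2E_nE_m}\Big\langle\frac{f_T}{\tau}\Big\rangle_{nm}.
$$

Both $f_T$ and $1/\tau$ are nonincreasing, so Chebyshev's inequality gives $\langle f_T/\tau\rangle\ge\langle f_T\rangle\langle1/\tau\rangle$. Moreover

$$
\frac{E_n+E_m}{2E_nE_m}\Big\langle\frac1\tau\Big\rangle_{nm}=\frac{E_n+E_m}{2}\,\frac{\ln(E_n/E_m)}{E_n-E_m}\ge1,
$$

because the arithmetic mean is at least the logarithmic mean. This provides a lower bound.

For an upper bound, (16) shows that $N$ is the Laplace transform of a nonnegative function, so $k_0(\tau)\le\frac12\int_0^\tau\mathcal P$. Altogether, for all networks, voltages and temperatures,

$$
2\int_0^\infty d\tau\,f_T\,\mathcal P\;\le\;-\frac{\pi}{e^2}\Delta G^{(0)}\;\le\;2\int_0^\infty\frac{d\tau}{\tau}f_T\int_0^\tau d\tau'\,\mathcal P(\tau'). \tag{22}
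$$

Let $\lambda_{\rm eff}$ be the value of $\lambda_\sigma$ for which (2) equals $\Delta G^{(0)}$. The first inequality states that $\lambda_{\rm eff}\ge2$. At $T=0$, where $f_T=1$, it becomes

$$
|\Delta G^{(0)}(T=0)|\ \ge\ |\Delta G_{\rm WL}(L_\varphi=\infty)|. \tag{23}
$$

The upper bound in (22) is reached asymptotically at high temperature. The lower bound is reached asymptotically in 2d lattices at low temperature (section IV).

*High temperature.*– Suppose $\kappa l_b\gg1$ for all wires. At distance $x$ from a vertex of coordination $m$, we have $P_\gamma(x,x)\simeq[1+(2/m-1)e^{-2\kappa x}]/2\kappa$, with $1/m=0$ for a reservoir. Also $I_{bb'}=\delta_{bb'}l_b/\gamma+O(\kappa^{-3})$. Hence $Y_0=\sum_bj_b^2(l_b/4\kappa-c_b/\gamma)+O(\kappa^{-3})$, and

$$
\Delta G^{(0)}=-\frac{4e^2}{h}\sum_bj_b^2\Big[\frac{3\zeta(3/2)}{4\sqrt{2\pi}}\,l_bL_T-\frac\pi3c_bL_T^2\Big]+O(L_T^3), \tag{24}
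$$

$$
c_b=\frac54-\frac1{4m_\alpha}-\frac1{4m_\beta}-\frac{R_b}{l_b}.
$$

The first term is the known 1d result, $\lambda_{\rm eff}=4$. Through $R_b$, the second term depends on the network at distances far beyond $L_T$. It vanishes for an infinite chain ($m=2$, $R_b=l_b$), as it must.

*Dead ends.*– Take a wire of length $L$ between two reservoirs, under unit bias. Attach $\nu\gg1$ dead-end wires of length $L$ to its midpoint. They carry no current, so $W(0)=1/6$ does not depend on $\nu$, and neither does the local formula at $T=0$.

On the main wire $H=1/L$, and the element of $\mathcal M$ at the midpoint is $2\kappa\coth(\kappa L/2)+\nu\kappa\tanh\kappa L$. For $\gamma L^2\ll1$, eqs. (4,5) give

$$
Y_0=\frac1{48}\,\frac{\nu\gamma L^2}{4+\nu\gamma L^2}+O(\gamma L^2),
$$

while $Y_0=O(1/\kappa L)$ at large $\gamma$. At $T=0$ eq. (17) becomes $-(4e^2/\pi)\int_0^\infty Y_0\,d\gamma/\gamma$, so that

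$$
\Delta G^{(0)}(T=0)=-\frac{e^2}{12\pi}\big[\ln\nu+O(1)\big]. \tag{25}
$$

Thus $\lambda_{\rm eff}\simeq\frac12\ln\nu$ is unbounded. The prefactor in (25) agrees with eqs. (21–23) of Ref. [9] for a single dot with two equal contacts of Fano factor $1/3$, which is an independent check of (17).

## IV. Large regular networks

We now consider periodic samples much larger than $L_T$ and than the lattice spacing. At the points $\gamma_n$ the kernel $P_\gamma$ decays exponentially, so the boundaries do not contribute to the correction per cell. Traces become averages $\langle\cdot\rangle$ over the Brillouin zone.

*Square network.*– We set the spacing $a$ to 1, and take $j=1$ on the horizontal wires and $j=0$ on the vertical ones. Let

$$
c=\cosh\kappa,\qquad t=\tanh(\kappa/2),\qquad \Omega_c=2c-\cos k_x-\cos k_y.
$$

Then $\mathcal M=\mu\,\Omega_c$ with $\mu=2\kappa/\sinh\kappa$. On the horizontal wires, eqs. (5,7) become

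$$
H(k)=1-\frac{1-\cos k_x}{\Omega_1},\qquad 
I(k)=\frac{1-2t/\kappa}{\kappa^2}+\frac{t^2\sinh\kappa}{\kappa^3}\,\frac{1+\cos k_x}{\Omega_c}.
$$

Three averages are needed. With $\mathrm K$ and $\mathrm E$ the complete elliptic integrals of modulus $1/c$ [13], they are

$$
g_0=\Big\langle\frac1{\Omega_c}\Big\rangle=\frac{\mathrm K}{\pi c},\qquad 
g_1=\Big\langle\frac{\cos k_x}{\Omega_c}\Big\rangle=\frac{\mathrm K}\pi-\frac12,\qquad 
g_2=\Big\langle\frac{\sin^2k_x}{\Omega_c}\Big\rangle=c\Big(1-\frac{2\mathrm E}\pi\Big). \tag{26}
$$

The first is standard. The second follows from $2cg_0-2g_1=1$. For the third, an integration by parts gives $g_2=-\langle\cos k_x\ln\Omega_c\rangle$, hence $dg_2/dc=-2g_1$. We integrate this using $d(c\,\mathrm E)/dc=\mathrm K$ and $g_2(\infty)=0$.

By symmetry $\langle H\rangle=1/2$. Since $\Omega_c-\Omega_1=2(c-1)$, we also have

$$
\Big\langle H\,\frac{1+\cos k_x}{\Omega_c}\Big\rangle=g_0+g_1-\frac{g_2(1)-g_2(c)}{2(c-1)}=\frac{(c+1)\mathrm K}{\pi c}-\frac{c\,\mathrm E-1}{\pi(c-1)}.
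$$

These two averages determine $N=\langle HI\rangle$. The function $W$ is known [3,6]:

$$
W=\frac1{4\kappa}\Big[\coth\kappa-\frac1\kappa+\frac2\pi\mathrm K\tanh\kappa\Big].
$$

Restoring $a$, we find $Y_0=y(\kappa a)$ per cell, with

$$
y(\xi)=\frac{\coth\xi}{8\xi}-\frac5{8\xi^2}
+\frac{\mathrm K\tanh\xi}{4\pi\xi}\Big[1-\frac{4(\cosh\xi-1)}{\xi^2}\Big]
+\frac{\tanh(\xi/2)}{\xi^3}\Big[1+\frac{\mathrm E\cosh\xi-1}{\pi}\Big]. \tag{27}
$$

The modulus is now $1/\cosh\xi$. We use the convention of Ref. [6], in which $\Delta\sigma$ is $a$ times the correction to the conductance per square. Then

$$
\boxed{\;\Delta\sigma^{(0)}=-\frac{8e^2a}{h}\sum_{n\ge1}\frac1n\Big[y-\frac\xi2\,y'\Big]_{\xi=\sqrt{2\pi n}\,a/L_T}\;} \tag{28}
$$

This replaces eqs. (16,17) of Ref. [6] for the exchange term.

The triplet term involves the same integrals. For $a=1$, eq. (18) reads

$$
A=A^D+\Xi+\tilde\Xi+\frac{(p^+\tilde p^--p^-\tilde p^+)^2}{(\gamma-\tilde\gamma)^2}\,\frac{g_2(\tilde c)-g_2(c)}{2\mu\tilde\mu\,(c-\tilde c)},\qquad 
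\Xi=\sum_\pm\frac{(p^\pm)^2r^\mp(g_0\pm g_1)}{2\mu}, \tag{29}
$$

where $\tilde\Xi$ is $\Xi$ with $\gamma$ and $\tilde\gamma$ exchanged.

*1d limit.*– At large $\xi$,

$$
y=\frac1{4\xi}-\frac5{8\xi^2}+\frac{1-1/\pi}{\xi^3}+O(e^{-\xi}).
$$

For $L_T\ll a$ we obtain, up to exponentially small terms,

$$
\Delta\sigma^{(0)}\simeq-\frac{4e^2}{h}\Big[\frac{3\zeta(3/2)}{4\sqrt{2\pi}}L_T-\frac{5\pi}{24}\frac{L_T^2}{a}+\frac{5(1-1/\pi)\zeta(5/2)}{(2\pi)^{3/2}}\frac{L_T^3}{a^2}\Big]. \tag{30}
$$

This agrees with (24) for $m=4$ and $R_b=a/2$. The second term is $5/2$ times the one given by the local formula.

*2d limit.*– At small $\xi$, let $\ell=\ln(4/\xi)$. Then $\mathrm K\simeq\ell$ and $\mathrm E\cosh\xi-1\simeq\frac12\xi^2(\ell+\frac12)$. The poles and the logarithms cancel in (27), leaving

$$
y=\frac1{8\pi}+O(\xi^2\ln\xi).
$$

We apply to (28) the formula

$$
\sum_{n\ge1}\frac{f(n\eta)}n=f(0)\,(\gamma_E-\ln\eta)+\int_0^\infty\frac{du}{u}\,[f(u)-f(0)\theta(1-u)]+o(1),
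$$

with $u=\xi^2$ and $\eta=2\pi a^2/L_T^2\to0$. Here $\gamma_E$ is Euler's constant. For $L_T\gg a$ this gives

$$
\Delta\sigma^{(0)}\simeq-\frac{2e^2}{h}\,a\Big[\frac1\pi\ln\frac{L_T}{a}+C_{\rm ee}\Big], \tag{31}
$$

$$
C_{\rm ee}=\frac{1+\gamma_E-\ln2\pi}{2\pi}+8\int_0^\infty\frac{d\xi}{\xi}\Big[y(\xi)-\frac{\theta(1-\xi)}{8\pi}\Big].
$$

A coarse quadrature by hand gives $C_{\rm ee}\approx0.79$. The prefactor of the logarithm corresponds to $\lambda_\sigma=2$, instead of the value 4 of Ref. [6].

*Any doubly periodic network.*– The last conclusion does not depend on the lattice. Consider a connected doubly periodic network, and let $\phi$ be the sum of $\mathbf u\cdot\mathbf r$ and a periodic function. Then $j$ is periodic and $B$ conserves the Bloch vector $\mathbf k$.

The lowest band vanishes only at $\mathbf k=0$, where $E_0=\mathbf k\cdot\mathsf D\mathbf k+O(k^4)$. All other bands lie above some $E_*>0$. Multiplication by $e^{i\eta\phi}$ preserves the vertex conditions and shifts $\mathbf k$ by $\eta\mathbf u$, and

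$$
e^{-i\eta\phi}(-\Delta)e^{i\eta\phi}=-\Delta-2i\eta B+\eta^2j^2.
$$

First order perturbation theory in $\eta$ gives

$$
|B_{00}|=\tfrac12|\mathbf u\cdot\nabla_{\mathbf k}E_0|=|\mathbf u\cdot\mathsf D\mathbf k|+O(k^3).
$$

At $\mathbf k=0$ we have $B\psi_0=0$, so the second order shows that $\mathbf u\cdot\mathsf D\mathbf u$ is the average of $j^2$ over the wires of a cell. The tensor $\mathsf D$ is therefore proportional to the Drude tensor $\hat\sigma$ of the network.

We split the sum (12), taken per unit area, according to the band indices, and use (14).

- The terms $m=0$, $n\ge1$ sum to at most a constant times $1/(\gamma+E_0)$. Their integral over $\mathbf k$ is $O(\ln\gamma)$.
- The terms $n=0$, $m\ge1$ sum to at most a constant times $E_0/(\gamma+E_0)\le1$.
- The terms $n,m\ge1$ sum to at most a constant times $\sum_{m\ge1}1/E_m$, which is bounded.

For $n=m=0$, we change variable to $\mathsf D^{1/2}\mathbf k$ and average over angles. The corrections to the parabolic band contribute $O(\ln\gamma)$. Hence, as $\gamma\to0$,

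$$
\frac{Y_z}{\gamma}=\frac{\mathbf u\cdot\hat\sigma\mathbf u}{\sqrt{\det\hat\sigma}}\,\frac{1-z}{8\pi}\int_0^\infty\frac{E\,dE}{(\gamma+E)^2(z\gamma+E)}+O(\ln\gamma)
=\frac{\mathbf u\cdot\hat\sigma\mathbf u}{\sqrt{\det\hat\sigma}}\,\frac{1}{8\pi\gamma}\Big(1+\frac{z\ln z}{1-z}\Big)+O(\ln\gamma).
$$

The operator $-\gamma\partial_\gamma$ multiplies each term of (12) by a number between 0 and 3, so the same estimates apply to the summand of (17). The correction to the conductance tensor per square is thus

$$
\Delta\hat\sigma_\square=-\lambda^{\rm 2d}_\sigma\,\frac{e^2}{\pi h}\,\frac{\hat\sigma}{\sqrt{\det\hat\sigma}}\,\ln L_T+O(1),\qquad 
\lambda_\sigma^{\rm 2d}=2+6\Big(1+\frac{z\ln z}{1-z}\Big). \tag{32}
$$

This is the result for a homogeneous film [1,2], as one would expect from the case of granular metals [10]. For the square lattice and $z=0$, the calculation confirms the value $y(0)=1/8\pi$ independently of (27).

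The local formula gives the same tensor with $\lambda_\sigma$ in place of $\lambda_\sigma^{\rm 2d}$. Hence $\lambda_{\rm eff}\to2$ at low temperature, and the lower bound in (22) cannot be improved.

## V. Comparison with experiments

Ref. [6] quotes measurements by Mallet *et al.*, unpublished at the time, on silver networks with $a=0.64\,\mu$m and $D\simeq100\,$cm$^2$/s. A logarithmic fit between 0.1 K and 1 K gave $\lambda_\sigma\simeq3.1$. This is close to the 1d value $3.24$ obtained from (20) with $F\simeq0.58$, and the agreement was taken as support for a 1d parameter.

Our result does not account for this number. The temperature range corresponds to $0.42\lesssim L_T/a\lesssim1.33$. In units of $-2e^2a/h$, eq. (30) gives about $0.47$ at one end, and eq. (31) gives about $0.88$ at the other. The mean slope of the exchange term is then $\lambda_\sigma\approx2.2$. The triplet term can only lower it when $F>0$, and (32) gives $\lambda_\sigma^{\rm 2d}\simeq1.2$ for $F=0.58$.

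We have not examined the data and cannot identify the origin of the difference. The local formula cannot serve as an explanation, since it does not follow from the diffusive theory with the interaction assumed in Ref. [6].

A direct test would be to pattern a long wire and a network from the same film, and to suppress the triplet channel by spin-orbit scattering. The wire should give $\lambda_\sigma=4$. The network should give $\lambda_\sigma=2$ for $L_T\gg a$, with the crossover (28) and no adjustable parameter.

## VI. Conclusion

Eqs. (17,18) give the AA correction to the conductance matrix of any network of diffusive wires, without any assumption of translation invariance. The exchange term is built from the WL function $W$ and from a nonlocal term carried by the loop currents. The spectral determinant formula of Ref. [6] is recovered at leading order for $L_T$ shorter than the wires, and for the Hartree term at first order in $F$.

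Outside these limits the local formula can err in both directions. It overestimates the exchange logarithm of every 2d lattice by a factor 2, eq. (32). It underestimates the effect of dead ends by an arbitrarily large factor, eq. (25). What holds in general is the pair of bounds (22), which implies the comparison (23) with WL. For the square network, the full crossover is given by eqs. (27–29).

These results assume reservoirs at fixed voltages and are of leading order in the inverse conductance. The disagreement with the measurement quoted in Ref. [6] remains open.
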